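\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\rbar}{{\overline{r}}}
\newcommand{\sbar}{{\overline{s}}}
\newcommand{\wbar}{{\overline{w}}}
\newcommand{\slot}{\,\cdot\,}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal index and matrix dimension from a trace on the relative commutant}
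\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giorgetti and Longo showed that the minimal index of a connected inclusion of von Neumann algebras with finite-dimensional centers is the squared norm of its matrix dimension, and they described the minimal expectation by a spherical state. We give a short proof which assumes nothing about minimal expectations, not even for subfactors. A unitary invariance argument gives a trace on the relative commutant for which every expectation and its dual weight have mutually inverse densities. The rest is the Cauchy-Schwarz inequality and the Perron-Frobenius theorem. The same argument proves the 2-$C^*$-categorical version. We also supply two normalizations that are missing from the original statements.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Jones' index \cite{Jon83} was extended by Kosaki \cite{Kos86} to normal faithful conditional expectations $E:\M\to\N$, as the value $\Ind(E)=E^{-1}(1)$ of a dual operator-valued weight. For a finite-index subfactor, exactly one expectation has the least index \cite{Hia88}, \cite{Lon89}, \cite{Hav90}. Havet \cite{Hav90} and Teruya \cite{Ter92} proved the same for connected inclusions with finite-dimensional centers. In a tensor $C^*$-category with simple unit, the role of this expectation is played by the standard solutions of the conjugate equations \cite{LoRo97}.

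Giorgetti and Longo \cite[Thm.~1.6]{GiLo19} attach to a connected inclusion the matrix $D$ of the square roots of the minimal indices of its factorial blocks. They show that the minimal index is $\|D\|^2$, and they characterize the minimal expectation both by an invariant state on $\N'\cap\M$ and by the Perron-Frobenius eigenvectors of $D$. Their proof takes existence, uniqueness, the trace property and much of the equivalence from Havet and Teruya. The categorical version \cite[Thm.~7.39, 7.44]{GiLo19} has a separate proof, which takes the trace and sphericality properties of each block from \cite{LoRo97}. Penneys \cite{Pen20} later placed standard solutions and spherical states within a classification of unitary dual functors.

Our purpose is to prove both versions by one elementary argument, without using any of these results. The restrictions of $E$ and $E^{-1}$ to $\N'\cap\M$ have two density matrices, which change in opposite ways when $E$ is replaced by $E(a^*\slot a)$. Make the first density equal to $1$. It is then fixed by all unitaries, and it determines the second, so the second is central. Its square root defines a trace $\tau$ with respect to which the two densities are always $h$ and $h^{-1}$. The entries of $D$ are values of $\tau$, and minimality, sphericality and standardness each become an equation for $h$. The factor case is proved along with the general one.

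Several ingredients are known. The transformation rule for $E^{-1}$ is used by Hiai \cite{Hia88}, and Kawakami \cite{Kaw89} compares $E$ with $E^{-1}$ through a derivative on the relative commutant. The closest argument is that of Bartels, Douglas and Henriques \cite[Sec.~4]{BDH14}, who make the two densities equal in the factor case and then prove that the resulting state is a trace. On each block, $\tau$ is their trace up to normalization. Our final estimate is the one in \cite[Thm.~3.11]{LoRo97}, \cite[Lem.~3.6]{Zit07} and \cite[Thm.~7.44]{GiLo19}. The simplification lies in obtaining $\tau$ first, on all blocks at once, so that no preliminary theory of minimal expectations or standard solutions is needed.

Two statements of \cite{GiLo19} have to be amended. With the dual expectation defined as $E'=\Ind(E)^{-1}E^{-1}$, neither the existence of an invariant state nor the minimality of $E'$ implies that $E$ is minimal, unless $\Ind(E)$ is assumed to be a scalar. Remark \ref{rmk:scalar} gives a counterexample and finds all the expectations with an invariant state. Also, equality in the categorical minimality inequality gives standardness only up to rescaling (Remark \ref{rmk:rescale}). All the other assertions of the three theorems are proved as stated.

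Section \ref{sec:trace} contains the finite-dimensional argument. In Section \ref{sec:incl} we apply it to inclusions (Theorem \ref{thm:incl}). In Section \ref{sec:cat}, which is independent of Section \ref{sec:incl}, we apply it to 2-$C^*$-categories (Theorem \ref{thm:cat}).

\section{Densities, trace and Perron-Frobenius weights}\label{sec:trace}

Let $\A$ be a finite-dimensional $C^*$-algebra, and let $\Z_l,\Z_r$ be unital $*$-subalgebras of its center with $\Z_l\cap\Z_r=\CC1$. Their minimal projections are $q_1,\dots,q_n$ and $p_1,\dots,p_m$ respectively. We identify $\beta\in\CC^n$ with $\sum_j\beta_jq_j$ and $\alpha\in\CC^m$ with $\sum_i\alpha_ip_i$. We write $h>0$ if $h$ is positive and invertible, and $\Tr$ for the trace equal to $1$ on the minimal projections of $\A$.

\begin{definition}
A \textbf{pair} $(\varphi,\psi)$ consists of faithful positive maps $\varphi:\A\to\Z_l$ and $\psi:\A\to\Z_r$, linear over $\Z_l$ and $\Z_r$ respectively. Equivalently,
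$$\varphi(x)=\sum_j\Tr(\rho q_jx)\,q_j,\qquad \psi(x)=\sum_i\Tr(\sigma p_ix)\,p_i$$
for unique \textbf{densities} $\rho,\sigma>0$ in $\A$. The invertible elements $a\in\A$ act on pairs by
$$\varphi^a(x):=\varphi(a^*xa),\qquad \psi^a(x):=\psi(a^{-1}xa^{*-1}),$$
that is, by $(\rho,\sigma)\mapsto(a\rho a^*,\,a^{*-1}\sigma a^{-1})$.
\end{definition}

\begin{lemma}\label{lem:trace}
Let $\mathcal O$ be an orbit of pairs in which $\varphi$ determines $\psi$. There is a central $\delta>0$ such that the densities of the pairs in $\mathcal O$ are exactly $(\delta h,\delta h^{-1})$, $h>0$. In terms of the faithful trace $\tau:=\Tr(\delta\slot)$, these pairs are
\begin{equation}\label{eq:pairs}
\varphi_h(x)=\sum_j\tau(hq_jx)\,q_j,\qquad \psi_h(x)=\sum_i\tau(h^{-1}p_ix)\,p_i.
\end{equation}
\end{lemma}

\begin{proof}
Acting with $\rho^{-1/2}$ on any pair in $\mathcal O$, we find one with densities $(1,\sigma_0)$. A unitary $u$ moves it to $(1,u\sigma_0u^*)$, so $\sigma_0$ is central by hypothesis. Put $\delta:=\sigma_0^{1/2}$. An invertible $a$ moves $(1,\delta^2)$ to $(\delta h,\delta h^{-1})$ with $h=\delta^{-1}aa^*$, and every $h>0$ has this form.
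\end{proof}

Fix such an orbit and put
$$D:=\big(\tau(p_iq_j)\big)_{i,j},\qquad d:=\|D\|,$$
the norm being that of an operator between Euclidean spaces. The bipartite graph with an edge $ij$ whenever $p_iq_j\neq0$ is connected, because the sum of the $p_i$ in a component equals the sum of the $q_j$ in it, and so lies in $\Z_l\cap\Z_r$. By the Perron-Frobenius theorem \cite[Ch.~8]{HoJo}, the irreducible symmetric matrix $\left(\begin{smallmatrix}0&D\\D^t&0\end{smallmatrix}\right)$ has exactly one strictly positive eigenvector $(\xi,\eta)$ up to scale, and its eigenvalue is $d$:
\begin{equation}\label{eq:PF}
D\eta=d\,\xi,\qquad D^t\xi=d\,\eta.
\end{equation}
Since $d\|\xi\|^2=\langle D\eta,\xi\rangle=d\|\eta\|^2$, we can take both $\xi$ and $\eta$ to be unit vectors. Set
$$\kappa:=\xi\eta^{-1}\in\A,\qquad \omega:=d^{-1}\tau(\xi\eta\slot).$$
By \eqref{eq:PF}, $\omega(p_i)=\xi_i^2$ and $\omega(q_j)=\eta_j^2$. Thus $\omega$ is a faithful tracial state.

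\begin{proposition}\label{prop:main}
Let $h>0$.
\begin{itemize}
\item[$(i)$] $\omega\circ\varphi_h=\omega\circ\psi_h$ if and only if $h=\kappa$. Both sides then equal $d\,\omega$, and $\varphi_\kappa(1)=\psi_\kappa(1)=d1$.
\item[$(ii)$] Suppose that $\omega_l\circ\varphi_h=\omega_r\circ\psi_h$ for faithful states $\omega_l$ on $\Z_l$ and $\omega_r$ on $\Z_r$, and that $\varphi_h(1)=\psi_h(1)$ is a scalar. Then $h=\kappa$, and $\omega_l,\omega_r$ are the restrictions of $\omega$.
\item[$(iii)$] $\|\varphi_h(1)\|\,\|\psi_h(1)\|\geq d^2$, with equality if and only if $h$ is a scalar multiple of $\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\omega_l,\omega_r$ be faithful positive functionals, and write $\omega_l(q_j)=\beta_j^2$, $\omega_r(p_i)=\alpha_i^2$ with $\alpha,\beta>0$. By \eqref{eq:pairs}, $\omega_l\circ\varphi_h=\tau(\beta^2h\slot)$ and $\omega_r\circ\psi_h=\tau(\alpha^2h^{-1}\slot)$. Hence
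\begin{equation}\label{eq:balance}
\omega_l\circ\varphi_h=\omega_r\circ\psi_h\quad\Longleftrightarrow\quad h=\alpha\beta^{-1},
\end{equation}
and for this $h$
\begin{equation}\label{eq:loops}
\varphi_h(1)=\beta^{-1}(D^t\alpha),\qquad \psi_h(1)=\alpha^{-1}(D\beta).
\end{equation}
Taking $(\alpha,\beta)=(\xi,\eta)$ gives $(i)$. In $(ii)$, equation \eqref{eq:loops} says that $(\alpha,\beta)$ is a strictly positive eigenvector. Both parts have norm one, so it equals $(\xi,\eta)$. For $(iii)$, the Cauchy-Schwarz inequality gives
$$d^2=\tau(\eta h^{1/2}\,\xi h^{-1/2})^2\leq\tau(\eta^2h)\,\tau(\xi^2h^{-1})=\omega(\varphi_h(1))\,\omega(\psi_h(1))\leq\|\varphi_h(1)\|\,\|\psi_h(1)\|.$$
Equality forces $\eta h^{1/2}$ and $\xi h^{-1/2}$ to be proportional, that is, $h\in\CC\kappa$. The converse follows from $(i)$.
\end{proof}

\section{Minimal expectation and spherical state for inclusions}\label{sec:incl}

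As in \cite{GiLo19}, von Neumann algebras are $\sigma$-finite and inclusions are unital. Let $E(\M,\N)$ be the set of normal faithful conditional expectations of $\M$ onto $\N$. Each $E$ in this set has a dual operator-valued weight $E^{-1}$ from $\N'$ to $\M'$, which is normal and faithful \cite{Kos86}. It has \textbf{finite index} if $\Ind(E):=E^{-1}(1)$ is bounded. Then $\Ind(E)$ is an invertible element of the center $\Z(\M)$, and $E':=\Ind(E)^{-1}E^{-1}\in E(\N',\M')$ is the \textbf{dual expectation}.

\begin{definition}
The \textbf{minimal index} $[\M:\N]_0$ is the infimum of $\|\Ind(E)\|$ over $E(\M,\N)$, and $E$ is \textbf{minimal} if it attains the infimum. A family $(u_k)$ in $\M$ is a \textbf{basis} for $E$ if $\sum_ku_ku_k^*$ converges and $x=\sum_ku_kE(u_k^*x)$ for all $x\in\M$, in the $\sigma$-weak topology.
\end{definition}

We use three general facts, none of which involves minimization.
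\begin{itemize}
\item[(F1)] $E$ has finite index if and only if it has a basis, and then $E^{-1}(y)=\sum_ku_kyu_k^*$ for every basis and every $y\in\N'$. See \cite[Thm.~3.5, Rmk.~3.8]{BDH88}, \cite[Sec.~1.1]{Pop95}.\footnote{Bases are often taken to be orthogonal, but this is immaterial. In the standard representation, with Jones projection $e$ and modular conjugation $J$, our definition gives $\sum_ku_keu_k^*=1$. Since $JeJ=e$ and $E^{-1}(e)=1$ \cite{Kos86}, the index $E^{-1}(1)=J(\sum_ku_ku_k^*)J$ is bounded. The two sides of the formula are then normal $\M'$-bimodule maps which agree at $e$, and $\M'e\M'$ spans a dense subspace of $\N'$.}
\item[(F2)] If some $E$ has finite index and the centers are finite-dimensional, then $\N'\cap\M$ is finite-dimensional \cite[Cor.~3.18, 3.19]{BDH88}.
\item[(F3)] If $\Ind(E)=c1$, then $\Ind(E')=c1$. This is the identity $(c^{-1}E^{-1})^{-1}=cE$ \cite{Kos86}.
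\end{itemize}

From now on $\N\subset\M$ has finite-dimensional centers, admits an expectation of finite index, and is \textbf{connected}, meaning that $\Z(\N)\cap\Z(\M)=\CC1$. We apply Section \ref{sec:trace} to
$$\A:=\N'\cap\M,\qquad \Z_l:=\Z(\N),\qquad \Z_r:=\Z(\M).$$
If $E$ has finite index, the restrictions of $E$ and $E^{-1}$ to $\A$ form a pair, by bimodularity and (F1).

\begin{lemma}\label{lem:param}
Every $E\in E(\M,\N)$ has finite index, and the resulting pairs lie in one orbit, to which Lemma \ref{lem:trace} applies. The equations
$$E_{\restriction\A}=\varphi_h,\qquad E^{-1}_{\restriction\A}=\psi_h$$
define a bijection between $E(\M,\N)$ and $\{h>0:\varphi_h(1)=1\}$.
\end{lemma}

\begin{proof}
Let $E$ have finite index, with basis $(u_k)$ and pair $(\varphi,\psi)$. We first recall why any $F\in E(\M,\N)$ that agrees with $E$ on $\A$ equals $E$, cf.\ \cite{CoDe75}, \cite{Wat90}. The sum $t:=\sum_kF(u_k)u_k^*$ converges $\sigma$-weakly, since $\sum_kF(u_k)F(u_k)^*\leq F(\sum_ku_ku_k^*)$. Applying $F$ to the expansion of $x\in\M$ gives $F(x)=E(tx)$. For $y\in\N$ we get $E(tyx)=yF(x)=E(ytx)$, so $t\in\A$ by faithfulness. Now $F-E=E((t-1)\slot)$ vanishes at $(t-1)^*\in\A$, so $t=1$.

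If $a\in\A$ is invertible and $\varphi^a(1)=1$, then $E^a:=E(a^*\slot a)$ is in $E(\M,\N)$. It has the basis $(u_ka^{-1})$, because $\sum_ku_ka^{-1}E(u_k^*xa)=xaa^{-1}$. By (F1) it has finite index and pair $(\varphi^a,\psi^a)$. By the first paragraph, $\varphi^a$ determines $E^a$, and hence $\psi^a$. The case of non-unital $\varphi^a$ reduces to this one by acting with $\varphi^a(1)^{-1/2}\in\Z(\N)$. So Lemma \ref{lem:trace} applies.

Finally, let $F\in E(\M,\N)$ be arbitrary. Every density has the form $a\rho a^*$, so $F_{\restriction\A}=\varphi^a$ for some $a$, and then $F=E^a$.
\end{proof}

For $f=p_iq_j\neq0$, consider the subfactor $\N_{ij}:=\N f\subset\M_{ij}:=f\M f$ and put $d_{ij}:=[\M_{ij}:\N_{ij}]_0^{1/2}$. Put $d_{ij}:=0$ if $p_iq_j=0$. The matrix $(d_{ij})$ is the \textbf{matrix dimension} of the inclusion. Given $E\in E(\M,\N)$, define numbers $\lambda_{ij},\lambda'_{ji}$ and, if $f\neq0$, an expectation $E_{ij}\in E(\M_{ij},\N_{ij})$ by
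$$E(p_iq_j)=\lambda_{ij}q_j,\qquad E'(p_iq_j)=\lambda'_{ji}p_i,\qquad E_{ij}(x):=\lambda_{ij}^{-1}E(x)f.$$

\begin{lemma}\label{lem:blocks}
Let $E$ correspond to $h$, and let $f=p_iq_j\neq0$. Then $d_{ij}=\tau(f)$, and $E_{ij}$ is minimal if and only if $hf\in\CC f$. In particular, the matrix dimension is the matrix $D$ of Section \ref{sec:trace}.
\end{lemma}

\begin{proof}
If $(u_k)$ is a basis for $E$, then $(\lambda_{ij}^{1/2}fu_kf)$ is a basis for $E_{ij}$. Indeed, for $x\in f\M f$ we have $E(fu_k^*x)=q_jE(u_k^*x)$, so $\sum_kfu_kfE(fu_k^*x)f=fxf=x$. By (F1), \eqref{eq:pairs} and Cauchy-Schwarz,
$$\Ind(E_{ij})=\lambda_{ij}\,fE^{-1}(f)f=\tau(hf)\,\tau(h^{-1}f)\,f\geq\tau(f)^2f,$$
with equality if and only if $hf\in\CC f$. Equality does occur, for $h=\kappa/d$. It remains to note that every $F\in E(\M_{ij},\N_{ij})$ is the $ij$ block of an element of $E(\M,\N)$, namely of $x\mapsto E\big(F(fxf)+(1-f)x(1-f)\big)$.
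\end{proof}

Put $\mu_i:=\xi_i^2$ and $\nu_j:=\eta_j^2$. By \eqref{eq:PF}, $\mu^{1/2}=\xi$ and $\nu^{1/2}=\eta$ are the normalized Perron-Frobenius eigenvectors of $DD^t$ and $D^tD$, with eigenvalue $d^2$.

\begin{theorem}\label{thm:incl}
Let $\N\subset\M$ be a connected inclusion of finite index with finite-dimensional centers and matrix dimension $D$. It has exactly one minimal expectation $E^0$, and
$$[\M:\N]_0=d^2,\qquad \Ind(E^0)=d^21,\qquad d=\|D\|=\sum_{i,j}d_{ij}\,\mu_i^{1/2}\nu_j^{1/2}.$$
For $E\in E(\M,\N)$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $E=E^0$.
\item[$(a')$] $\Ind(E)$ is a scalar and $E'$ is minimal in $E(\N',\M')$.
\item[$(b)$] $\Ind(E)$ is a scalar and some faithful state $\omega_s$ on $\N'\cap\M$ satisfies $\omega_s=\omega_s\circ E=\omega_s\circ E'$. The latter condition amounts to $\omega_l\circ E=\omega_r\circ E'$ on $\N'\cap\M$, for faithful states $\omega_l$ on $\Z(\N)$ and $\omega_r$ on $\Z(\M)$.
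\item[$(c)$] Every $E_{ij}$ is minimal, and there is a constant $c$ such that $d_{ij}^2=c\,\lambda_{ij}\lambda'_{ji}$ and $\nu_j\lambda_{ij}=\mu_i\lambda'_{ji}$ for all $i,j$.
\end{itemize}
When they hold, $c=d^2$, the three states are unique, $\omega_s$ is a trace, $\omega_l(q_j)=\nu_j$, $\omega_r(p_i)=\mu_i$, and
\begin{equation}\label{eq:lambda}
\lambda_{ij}=\frac{d_{ij}}{d}\,\frac{\mu_i^{1/2}}{\nu_j^{1/2}},\qquad
\lambda'_{ji}=\frac{d_{ij}}{d}\,\frac{\nu_j^{1/2}}{\mu_i^{1/2}}.
\end{equation}
Each of $E$ and $E'$ is the only expectation with minimal blocks and with these coefficients.
\end{theorem}

\begin{proof}
Let $E$ correspond to $h$, so that $\varphi_h(1)=1$ and $\psi_h(1)=\Ind(E)$. By Proposition \ref{prop:main}$(iii)$, $\|\Ind(E)\|\geq d^2$, with equality exactly when $h\in\CC\kappa$. Since $\varphi_\kappa(1)=d1$, this means $h=\kappa/d$. So $E^0$ exists and is unique, and $\Ind(E^0)=d\,\psi_\kappa(1)=d^21$. The sum formula for $d$ is $d=\langle D\eta,\xi\rangle$.

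$(a)\Rightarrow(b),(c)$. On $\A$ we have $E=d^{-1}\varphi_\kappa$ and $E'=d^{-1}\psi_\kappa$. Both preserve $\omega$, by Proposition \ref{prop:main}$(i)$. Evaluating them at $p_iq_j$ gives \eqref{eq:lambda}, hence the equations in $(c)$ with $c=d^2$. The blocks are minimal by Lemma \ref{lem:blocks}.

$(b)\Rightarrow(a)$. The two forms of $(b)$ are related by restricting $\omega_s$ to the centers, and conversely by $\omega_s=\omega_l\circ E$. If $\Ind(E)=c1$, then $g:=c^{1/2}h$ satisfies $\varphi_g=c^{1/2}E$ and $\psi_g=c^{1/2}E'$ on $\A$. By Proposition \ref{prop:main}$(ii)$, $g=\kappa$ and $\omega_l,\omega_r$ are the restrictions of $\omega$. So $E=E^0$, and $\omega_s=\omega\circ E^0=\omega$ is a trace.

$(c)\Rightarrow(a)$. By Lemma \ref{lem:blocks} and $\lambda_{ij}=\tau(hp_iq_j)$, an expectation with minimal blocks has
$$h=\sum_{p_iq_j\neq0}\frac{\lambda_{ij}}{d_{ij}}\,p_iq_j,$$
so it is determined by its coefficients. Eliminating $\lambda'_{ji}$ from $(c)$ gives $\lambda_{ij}/d_{ij}=c^{-1/2}\xi_i/\eta_j$. Thus $h=c^{-1/2}\kappa$, so $E=E^0$ and $c=d^2$.

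$(a)\Leftrightarrow(a')$. By (F3) applied to $E^0$, the connected inclusion $\M'\subset\N'$ has finite index and $[\N':\M']_0\leq[\M:\N]_0$. By symmetry the two are equal, and (F3) gives the equivalence. The last assertion about $E'$ follows by applying what we have proved to $\M'\subset\N'$.
\end{proof}

\begin{remark}\label{rmk:scalar}
In \cite[Thm.~1.6]{GiLo19}, conditions $(a')$ and $(b)$ appear without the requirement that $\Ind(E)$ be a scalar. It cannot be omitted. Let $\CC\subset\CC^2$ act on $\CC^2$, and let $E(x)=\lambda x_1+(1-\lambda)x_2$ with $0<\lambda<1$. Then $\Ind(E)=(\lambda^{-1},(1-\lambda)^{-1})$, so $E$ is minimal only for $\lambda=1/2$. For every $\lambda$, however, $E'$ is the unique expectation of $M_2(\CC)$ onto the diagonal. Thus $E'$ is minimal, and the state $\omega_s=E$ is invariant under $E$ and $E'$.

In general, $\omega_r\circ E'=\omega_r(\Ind(E)^{-1}\psi_h(\slot))$ on $\A$. So by \eqref{eq:balance}, a faithful invariant state exists if and only if $h=\alpha\beta^{-1}$ with $0<\alpha\in\Z(\M)$ and $0<\beta\in\Z(\N)$. By \eqref{eq:loops}, $\varphi_h(1)=1$ then means $\beta=D^t\alpha$. By connectedness, $h$ determines $\alpha$ up to a scalar, so these expectations form a family with $m-1$ parameters. The scalar condition can therefore be dropped from $(b)$ precisely when $\M$ is a factor.
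\end{remark}

\section{Standard solutions in rigid 2-$C^*$-categories}\label{sec:cat}

Consider a rigid 2-$C^*$-category, closed under direct sums and sub-1-arrows, in which $\End(I_\N)$ is finite-dimensional for every unit 1-arrow $I_\N$. Fix a non-zero 1-arrow $X:\N\to\M$ and a conjugate $\Xbar$, and put
$$\A:=\End(X),\qquad \Z_l:=1_X\otimes\End(I_\N),\qquad \Z_r:=\End(I_\M)\otimes1_X.$$
The last two algebras are central in $\A$. We assume that $X$ is \textbf{connected}, meaning that $\Z_l\cap\Z_r=\CC1_X$. A \textbf{solution} of the conjugate equations consists of $r:I_\N\Rightarrow\Xbar\otimes X$ and $\rbar:I_\M\Rightarrow X\otimes\Xbar$ such that
\begin{equation}\label{eq:conj}
(\rbar^*\otimes1_X)(1_X\otimes r)=1_X,\qquad (r^*\otimes1_\Xbar)(1_\Xbar\otimes\rbar)=1_\Xbar.
\end{equation}
It defines positive maps from $\A$ to $\Z_l$ and $\Z_r$,
$$\varphi(x):=1_X\otimes\big(r^*(1_\Xbar\otimes x)r\big),\qquad \psi(x):=\big(\rbar^*(x\otimes1_\Xbar)\rbar\big)\otimes1_X,$$
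which are module maps by the interchange law. We use Frobenius reciprocity \cite[Lem.~2.1]{LoRo97}: the maps $x\mapsto(1\otimes x)r$ and $y\mapsto(y\otimes1)r$ are bijections from $\A$ and from $\End(\Xbar)$ onto $\Hom(I_\N,\Xbar\otimes X)$, and likewise for $\rbar$.

\begin{lemma}\label{lem:cat}
The algebra $\A$ is finite-dimensional, and the maps $(\varphi,\psi)$ of all the solutions form one orbit of pairs. If two solutions $r,\rbar$ and $s,\sbar$ have the same $\varphi$, then $s=(b\otimes1)r$ and $\sbar=(1\otimes b)\rbar$ for a unitary $b\in\End(\Xbar)$. In particular they have the same $\psi$, so Lemma \ref{lem:trace} applies.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, $x=(\rbar^*\otimes1_X)\big(1_X\otimes((1_\Xbar\otimes x)r)\big)$, so $\|x\|^2\leq\|\psi(1)\|\,\|\varphi(x^*x)\|$. Thus $\varphi$ is faithful, and by symmetry so is $\psi$. We now count as in \cite[Lem.~3.2]{LoRo97}. If $x_1,\dots,x_K$ are mutually orthogonal positive elements of norm one, then $\sum_kx_k^2\leq1$, and since $\Z_l\cong\CC^n$,
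$$K\leq\|\psi(1)\|\sum_k\|\varphi(x_k^2)\|\leq n\,\|\psi(1)\|\,\|\varphi(1)\|.$$
An infinite-dimensional $C^*$-algebra contains arbitrarily large such families, so $\A$ is finite-dimensional.

Write arbitrary 2-arrows parallel to $r,\rbar$ as $s=(1\otimes a)r$ and $\sbar=(a'\otimes1)\rbar$. The first equation in \eqref{eq:conj} for $s,\sbar$ reads $aa'^*=1$, that is, $a'=a^{*-1}$, and the second then holds as well. This solution has pair $(\varphi^a,\psi^a)$, so the pairs form one orbit.

Now write a solution as $s=(b\otimes1)r$ and $\sbar=(1\otimes b')\rbar$. The second equation in \eqref{eq:conj} reads $b'b^*=1$. Define $t\in\A$ by $(b^*b\otimes1)r=(1\otimes t)r$. The first map of this solution is $x\mapsto\varphi(xt)$. If it equals $\varphi$, then $t=1$ by faithfulness, so $b^*b=1$. Hence $b'=b'b^*b=b$, and $b$ is unitary.
\end{proof}

We recall the definitions of \cite[Def.~7.25, 7.29]{GiLo19}, combining their successive direct sums into one. Write $1_X=\sum_ke_k$ with minimal projections $e_k\in\A$. Each of them lies under exactly one $p_iq_j$. Choose isometries $w_k:X_k\Rightarrow X$ with $w_kw_k^*=e_k$, so that $X_k$ is simple. Choose solutions $r_k,\rbar_k$ for $X_k$ and a conjugate $\Xbar_k$, scaled so that
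$$1_{X_k}\otimes(r_k^*r_k)=(\rbar_k^*\rbar_k)\otimes1_{X_k}=:d_k1_{X_k}.$$
Conjugates are unique up to unitary equivalence, so there are isometries $\wbar_k$ realizing $\Xbar=\bigoplus_k\Xbar_k$. For any weights $t_k>0$, the direct sum
\begin{equation}\label{eq:sum}
r=\sum_kt_k^{1/2}(\wbar_k\otimes w_k)r_k,\qquad \rbar=\sum_kt_k^{-1/2}(w_k\otimes\wbar_k)\rbar_k
\end{equation}
is a solution for $X$ and $\Xbar$.

\begin{definition}
The \textbf{matrix dimension} of $X$ has entries $(D_X)_{ij}:=\sum_{e_k\leq p_iq_j}d_k$, and $d_X:=\|D_X\|$. Let $\mu^{1/2},\nu^{1/2}$ be the normalized Perron-Frobenius eigenvectors of $D_XD_X^t$ and $D_X^tD_X$. The \textbf{left} and \textbf{right states} are given by $\omega_l(q_j):=\nu_j$ and $\omega_r(p_i):=\mu_i$. A solution is \textbf{standard} if it has the form \eqref{eq:sum} with $t_k=(\mu_i/\nu_j)^{1/2}$ whenever $e_k\leq p_iq_j$.
\end{definition}

\begin{theorem}\label{thm:cat}
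Let $X$ be connected. For a solution $r,\rbar$ with pair $(\varphi,\psi)$, the following are equivalent.
\begin{itemize}
\item[$(a)$] It is standard.
\item[$(b)$] It is spherical, that is, $\omega_l\circ\varphi=\omega_r\circ\psi$.
\item[$(c)$] $\|\varphi(1)\|=\|\psi(1)\|=d_X$.
\end{itemize}
Such a solution is unique up to a unitary in $\End(\Xbar)$, its maps $\varphi,\psi$ are tracial, and $\varphi(1)=\psi(1)=d_X1_X$. Moreover, every solution satisfies
\begin{equation}\label{eq:min}
\|1_X\otimes(r^*r)\|\;\|(\rbar^*\rbar)\otimes1_X\|\geq d_X^2,
\end{equation}
with equality if and only if $\gamma r,\gamma^{-1}\rbar$ is standard for some number $\gamma>0$.
\end{theorem}

\begin{proof}
We compute the densities of the solution \eqref{eq:sum}. Since $w_k^*xw_k=\Tr(e_kx)1_{X_k}$ and the $\wbar_k$ have orthogonal ranges,
$$\varphi(x)=\sum_k\Tr(e_kx)\,\varphi(e_k),\qquad \varphi(e_k)=t_k\,1_X\otimes(r_k^*r_k).$$
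If $e_k\leq q_j$, then $\varphi(e_k)$ is a multiple of $q_j$ by $\Z_l$-linearity, and compressing with $w_k$ shows that the multiple is $t_kd_k$. So $\rho=\sum_kt_kd_ke_k$, and in the same way $\sigma=\sum_kt_k^{-1}d_ke_k$. Comparing with $(\rho,\sigma)=(\delta h,\delta h^{-1})$ gives
$$\delta=\sum_kd_ke_k,\qquad h=\sum_kt_ke_k.$$
By the first equality $D_X=D$, so $d_X=d$ and $\omega_l,\omega_r$ are the restrictions of $\omega$. By the second, standard solutions have $h=\kappa$. Conversely, a solution with $h=\kappa$ differs from any standard one by a unitary $b$, by Lemma \ref{lem:cat}. Replacing $\wbar_k$ by $b\wbar_k$ shows that it is standard.

Thus standardness means $h=\kappa$. Since $\kappa$ is central, $\varphi_\kappa$ and $\psi_\kappa$ are tracial. Rescaling by $\gamma$ multiplies $h$ by $\gamma^2$, so the remaining assertions are Proposition \ref{prop:main}$(i)$ and $(iii)$.
\end{proof}

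\begin{remark}\label{rmk:rescale}
The factor $\gamma$ does not appear in \cite[Thm.~7.44]{GiLo19}. It is needed because the left-hand side of \eqref{eq:min} is unchanged by rescaling, whereas standardness is not. Among normalized solutions, those with $\|\varphi(1)\|=\|\psi(1)\|$, equality in \eqref{eq:min} holds exactly for the standard ones.
\end{remark}

\end{document}
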